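\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Small World Graphs from Friends of Friends:\\ a Rigorous Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a circle of $N$ vertices on which new edges appear only between
vertices with a common neighbor and decay at a constant rate. This is a variant
of the model in which Blanchard, Ruschhaupt and Krueger observed small world
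graphs numerically. For suitable parameters independent of $N$, and hence at
bounded mean degree, we prove that typical distances collapse to $O(\log N)$
and the diameter to $O(\log^2N)$. The clustering coefficient stays positive and
the degree distribution is exactly negative binomial. If the circle edges have
multiplicity of order $\log\log N$, the phase transition is sharp: it occurs
when the new edges are as numerous as the circle edges.
\end{abstract}

\section{Introduction}

The Small World graphs of Watts and Strogatz \cite{WS} owe their short
distances to edges with a uniformly chosen endpoint. Blanchard, Ruschhaupt and
Krueger \cite{BRK} proposed that such global choices are unnecessary. They
started from a circle and repeatedly joined a vertex to a friend of one of its
friends, deleting old edges at the same time. Their simulations showed a
logarithmic diameter, high clustering and a fat degree tail, with a phase
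transition near one new edge per vertex. They left a theoretical explanation
open.

Several related models of triangle closure on a fixed vertex set also create
edges between arbitrary vertices \cite{DEB,MVS,BM}. Among purely local
dynamics the best understood is the flip chain on regular graphs \cite{MS}. It
mixes in polynomial time \cite{CDGH}, but its limit is uniform and has
vanishing clustering at bounded degree. Allen-Zhu et al.\ \cite{AZ} showed
directly that it creates expansion at degree $\Omega(\log N)$. Giakkoupis
\cite{Gi} proved that $O(\log^2N)$ flips per edge suffice at degree
$\Omega(\log^2N)$. The protocol of G\"otte et al.\ \cite{GHSW} reaches
logarithmic diameter in $O(\log N)$ rounds, with logarithmic degree and walks
of large constant length. Cooper, Dyer and Greenhill \cite{CDG} obtained
linearly many triangles for a local chain on cubic graphs.

Here we prove the collapse of distances, the clustering and the phase
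transition for a variant of the model of \cite{BRK}, and we compute its degree
distribution. To our knowledge this is the first proof that a
friend-of-a-friend dynamics of \emph{bounded} mean degree turns a circle into a
clustered small world. It needs $O(\log^2N)$ updates per edge. The variant is
not the algorithm simulated in \cite{BRK}, and the next section lists the
differences.

\section{The friends-of-friends principle}

In \cite{BRK} a uniformly chosen vertex $x$ walks two steps, $x\to y\to z$, and
forms an \emph{FF-edge} to $z$ unless the two are already joined. After a
build-up phase, each creation is followed by the deletion of an FF-edge at $x$.
The \emph{base edges} of the circle are permanent. We change this in three
respects.

First, FF-edges decay independently, so their number is fixed only in the mean.
Rules of this kind are suggested at the end of \cite{BRK}. Second,
introductions happen when two friends meet: all edges carry the same clock, and
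a repeated introduction produces a parallel edge. A vertex therefore acts in
proportion to its degree, although it only makes uniform choices among incident
edges. Third, each base edge has a multiplicity $K$, the strength of the tie
between geographical neighbors. Our proof of the collapse needs $K$ to be
large. The other results hold for every $K\ge1$.

\section{The model and the results}

Fix $N\ge5$, an integer $1\le K\le N$ and $\rho>0$. Let $G_t$ be a multigraph
on $V=\mathbb Z_N$ with $A_{xz}$ edges between $x$ and $z$. The degree is
$d_x=\sum_zA_{xz}$, so a loop counts once. Initially there are only $K$ base
edges between each $x$ and $x+1$. For every unordered pair $x,z$, with $x=z$
allowed, an FF-edge $xz$ is created at rate
\begin{equation}\label{rate}
2\sum_y\frac{A_{xy}A_{yz}}{d_y}.
\end{equation}
For $x\neq z$ this means that every edge $xy$ rings at rate one in each
direction, whereupon $y$ introduces $x$ along a uniformly chosen edge $yz$.
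Each FF-edge is deleted at rate
\[
\mu=2+2/\rho .
\]
A vertex $x$ gains edges at total rate $2d_x$. Hence its mean degree increases
to $2K(1+\rho)$, and $\rho$ is the limiting ratio of FF-edges to base edges (a
loop being half an edge).

We write $\cL$ for the generator, $P_{xz}=A_{xz}/d_x$,
$L=\operatorname{diag}(d)-A$ and $\langle f,g\rangle=\sum_xd_xf_xg_x$. The
energy of a function $g$ is
$\cE(g)=\sum_{\text{edges }xz}(g_x-g_z)^2=\langle g,(1-P)g\rangle$. By
(\ref{rate}), creations increase it at rate
\begin{equation}\label{energy}
2\langle g,(1-P^2)g\rangle=4\cE(g)-2\sum_y\frac{(Lg)_y^2}{d_y}.
\end{equation}
For $S\subset V$ let $\vol(S)=\sum_{x\in S}d_x$, let $b(S)$ be the number of
edges leaving $S$, and let $\tau(S)$ be the set of positions $\{x,x+1\}$ with
exactly one end in $S$. Thus $b(S)\ge K|\tau(S)|$. Unless stated otherwise,
the constants $c,C>0$ depend only on $\rho$ and may change from line to line.

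\subsection{The diameter}

Let $|u-v|$ denote distance along the circle and $\dist_t$ distance in $G_t$.

\begin{theorem}\label{main}
(a) If $\rho<1$, then for all $K$, $t$ and $u\ne v$,
\[
\E\,\frac{|u-v|}{\dist_t(u,v)}\le 2K\,\frac{1+\rho}{1-\rho}.
\]
(b) There are an absolute constant $K_0$ and, for each $\rho>1$, a constant $C$
with the following property. Suppose that
\[
\text{(I)}\quad\rho\ge2000\ \text{ and }\ K\ge K_0,\qquad\text{or}\qquad
\text{(II)}\quad K\ge C\log\log N .
\]
Let $t\ge C\log^2N$. With probability at least $1-CN^{-1}\log^2N$, for every
$\eta\in[1/N,1/4]$ there is a set of fewer than $\eta N$ vertices such that all
$u,v$ outside it satisfy
\[
\dist_t(u,v)\le C\Big(1+\frac{\log(1/\eta)}{K}\Big)\log N .
\]
In particular the diameter is at most $C(1+K^{-1}\log N)\log N$.
\end{theorem}

For fixed $K\ge K_0$, typical distances are therefore of order $N$ when
$\rho<1$ and $O(\log N)$ when $\rho\ge2000$. If $K/\log\log N\to\infty$ and
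$K=N^{o(1)}$, they are $N^{1-o(1)}$ for every $\rho<1$ and $O(\log N)$ for
every $\rho>1$. For $K=1$ the value $\rho=1$ means $N$ FF-edges, which is the
borderline estimated in \cite{BRK}.

\begin{proof}[Proof of (a)]
Let $m=|u-v|$ and $g_x=\min(|x-u|,m)$. The base edges contribute
$\cE_0\le2Km$ to $\cE=\cE(g)$. By (\ref{energy}),
$\cL\cE\le4\cE-\mu(\cE-\cE_0)$. Since $\mu>4$, at all times
\[
\E\,\cE\le\frac{\mu}{\mu-4}\,\cE_0=\frac{1+\rho}{1-\rho}\,\cE_0 .
\]
The Cauchy--Schwarz inequality along a shortest path gives
$m^2\le\dist_t(u,v)\,\cE$, and (a) follows.
\end{proof}

For (b) we first bound volumes.

\begin{lemma}\label{volume}
For $S\ne\emptyset$ and $t,u,y\ge0$,
\[
\Prob\Big(\sup_{[t,t+u]}\vol(S)\ge y\Big)\le(1+u)\,e^{CK|S|-cy}.
\]
\end{lemma}

\begin{proof}
The quantity $m=\vol(S)-2K|S|$ has jumps of size at most two. Creations
increase it at mean rate $2\vol(S)$ and deletions decrease it at mean rate
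$\mu m$. Choose $c>0$ with $e^{2c}<\mu/2$. By convexity,
\[
\cL e^{cm}\le e^{cm}(1-e^{-2c})\big[e^{2c}(m+2K|S|)-\mu m/2\big]
\le e^{CK|S|}-e^{cm}.
\]
Hence $\E e^{cm}\le e^{CK|S|}$ at time $t$. Optional stopping on $[t,t+u]$
gives the claim.
\end{proof}

For $S=V$ this drift inequality also shows that the chain is positive
recurrent. All our estimates are uniform in large $t$, so they hold for the
stationary graph as well.

Put $\psi(r)=r\log(2eN/r)$. On $[1,N]$ this function is increasing and at least
$\log N$. The next two subsections show that, under the assumptions and with
the probability stated in (b),
\begin{equation}\label{cut}
K|S|\le C\big(b(S)+\psi(|\tau(S)|)\big)\qquad\text{whenever }0<|S|\le N/2 .
\end{equation}

\begin{proof}[Proof of (b) from (\ref{cut})]
At most $2\binom Nr\le2^{1-r}e^{\psi(r)}$ sets have $|\tau(S)|=r$. By Lemma
\ref{volume}, with probability at least $1-1/N$ every nonempty proper subset
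satisfies $\vol(S)\le C(K|S|+\psi(r))$, where $r=|\tau(S)|$. In particular
$\vol(V)\le CKN$. Moreover
\[
\psi(r)=r\log\frac{2eN}{|S|}+r\log\frac{|S|}r
\le\frac{b(S)}K\log\frac{2eN}{|S|}+\sqrt{b(S)\vol(S)} .
\]
Together with (\ref{cut}) this gives $b(S)>\varphi\vol(S)$ for
$\eta N\le|S|\le N/2$, where $1/\varphi=C(1+K^{-1}\log(1/\eta))$.

Let $B$ be a maximal set, possibly empty, with $|B|<\eta N$ and
$b(B)\le\varphi\vol(B)$. If $S$ is disjoint from $B$ and $0<|S|<\eta N$, then
$b(B\cup S)>\varphi\vol(B\cup S)$, by maximality or by the preceding bound. So
more than $\varphi\vol(S)$ edges lead from $S$ to $V\setminus(B\cup S)$.

Grow a ball from a vertex outside $B$, first in $G_t-B$ until it has at least
$\eta N$ vertices, and then in $G_t$. Its volume increases by a factor of at
least $1+\varphi$ per step until it has more than $N/2$ vertices. This takes at
most $C\varphi^{-1}\log N$ steps, and any two such sets meet.
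\end{proof}

\subsection{A criterion for the growth of all cuts}

By (\ref{energy}) a thin cut tends to grow when $\mu<4$. The difficulty is to
control all cuts at once. At bounded degree the chance that a given cut fails
to grow is too large for a union bound at each step. We therefore record a cut
by its endpoints on the circle and sum over their displacements, in the spirit
of a Peierls argument.

From now on a \emph{cut} is a set $T$ of positions of even size. It equals
$\tau(S)$ for a set $S$ which is unique up to complement, and it
\emph{separates} the vertices of $S$ from the others. Put
$\|T\|=\min(|S|,N-|S|)$. Then $\|T\sd R\|\le\|T\|+\|R\|$, where $\sd$ is the
symmetric difference.

Suppose that each state $G$ determines weights $J_{uv}\ge0$ on the unordered
pairs of distinct vertices. Let $U(T)$ be the total weight separated by $T$.
For a transition with increment $\Delta J$, let $W(T)$ be the sum of
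$|\Delta J_{uv}|$ over the $u,v$ separated by $T$. We write $\sum^*$ for the
sum over all transitions from $G$, weighted by their rates. Consider the
following conditions, required for all $T\neq\emptyset$.

\begin{itemize}
\item[(H1)] $U(T)\ge\Lambda|T|$.
\item[(H2)] Every transition has $\sum_{\{u,v\}}|\Delta J_{uv}|\le6$. Moreover
$\sum^*|\Delta U(T)|\le30\,U(T)$ and $\sum^*W(T)\le\Gamma\,U(T)$.
\item[(H3)] Either $\cL U(T)\ge\delta U(T)$, or $T$ is \emph{reducible}: some
$X\subset V$ satisfies
\[
U(T\sd\tau(X))+\Lambda|X|\le(1-\delta)U(T).
\]
\end{itemize}

\begin{proposition}\label{crit}
For each $\delta\in(0,1)$ there is a constant $C_\delta$ with the following
property. Let $\Gamma\ge2$ and $C_\delta\log\Gamma\le\Lambda\le N$, and let
(H1)--(H3) hold on a set $\mathcal G$ of states. There is a deterministic time
$t_*\le C_\delta\log^2N$ such that, from any initial state and with probability
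at least $1-C_\delta N^{-1}\log^2N$, either the process visits the complement
of $\mathcal G$ by time $t_*$, or at time $t_*$
\[
\Lambda\|T\|\le C_\delta\big(U(T)+\psi(|T|)\big)\qquad\text{for all }T\ne\emptyset .
\]
\end{proposition}

In the proof we use the constants
\[
\theta=\frac{\delta}{400},\qquad\gamma=\frac{\theta\delta}4,\qquad
\varepsilon=\frac{\delta}{80\Gamma},\qquad h=\frac{\theta\Lambda}2 .
\]
A \emph{pair} is a cut $I=\{i,j\}$ with two positions. Its length $\|I\|$ is
their distance on the circle. Give it the weights
\[
w_0(I)=\frac{\varepsilon}{4\|I\|^3},\qquad w(I)=w_0(I)e^{-h\|I\|}.
\]
The weight of a family $\cC$ of disjoint pairs is the product of their weights,
and $[\cC]$ denotes their union. For large $C_\delta$,
\begin{equation}\label{w1}
\sum_{I\text{ separates }u,v}w_0(I)\le\varepsilon,\qquad
\sum_{I\ni i}w_0(I)\le\varepsilon,\qquad w(I)\ge e^{-\theta\Lambda\|I\|}.
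\end{equation}
The first bound holds because a vertex lies in $m$ arcs of length $m$. One of
$\{i,j\}$ and $\{j,k\}$ is at least half as long as $\{i,k\}$, so the second
bound and the triangle inequality give
\begin{equation}\label{w2}
\sum_{j\ne i,k}w(\{i,j\})\,w(\{j,k\})\le16\varepsilon\,w(\{i,k\}).
\end{equation}

For a graph $\omega$ on $V$ let $\partial_\omega T$ be the set of its edges
separated by $T$. Then
$\partial_\omega(T\sd R)=\partial_\omega T\sd\partial_\omega R$. Call $T$
\emph{clear} if $\partial_\omega T=\emptyset$. Call a family $\cC$ of disjoint
pairs \emph{minimal over} the cut $R$ if
\[
\partial_\omega[\cC']\not\subset\partial_\omega(R\sd[\cC])
\qquad\text{for all nonempty }\cC'\subset\cC .
\]

\begin{lemma}\label{explore}
For any $\omega$, $R$ and $s\in[0,1)$, with $0^0=1$,
\[
\sum_{\cC\ne\emptyset\text{ minimal over }R}
w_0(\cC)\,s^{|\partial_\omega(R\sd[\cC])|}
\le\sum_{n\ge1}\Big(\frac{\varepsilon}{1-s}\Big)^n .
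\]
\end{lemma}

\begin{proof}
Order the edges of $\omega$ and put $F=R\sd[\cC]$. We reveal the pairs of $\cC$
one at a time. Let $R^*$ be the symmetric difference of $R$ and the revealed
pairs. While unrevealed pairs remain, minimality provides an edge in
$\partial_\omega R^*\setminus\partial_\omega F$. Go through the unmarked edges
of $\partial_\omega R^*$ in order, marking those in $\partial_\omega F$, until
such an edge is found. An unrevealed pair separates it; reveal one.

Suppose step $i$ marks $j_i$ edges and reveals $I_i$. The edge found in this
step is determined by $j_i$ and the earlier steps, and
$\sum j_i\le|\partial_\omega F|$. By (\ref{w1}), the sum of $s^{j_i}w_0(I_i)$
over the choices in one step is at most $\varepsilon/(1-s)$.
\end{proof}

Now let $\omega$ contain each edge $uv$ independently with probability
$1-e^{-\theta J_{uv}}$. Then $T$ is clear with probability $e^{-\theta U(T)}$.

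A \emph{diagram} for $T$ is a family $\cI$ of disjoint pairs, none of which is
contained in $T$. Its pairs are \emph{anchored} if they meet $T$ and
\emph{free} otherwise. Put $T_\cI=T\sd[\cI]$. An anchored pair displaces a
position of $T$ and a free pair adds two, so $|T|\le|T_\cI|$ and
$|\cI|\le|T_\cI|$. The diagram is \emph{tight} if $T_\cI$ is clear and no
nonempty family of its free pairs has a clear union. This has probability
\[
\pi(\cI)=e^{-\theta U(T_\cI)}\alpha(\cI),
\]
where $\alpha(\cI)$ is the probability that
$\partial_\omega[\cC]\not\subset\partial_\omega T_\cI$ for every nonempty
family $\cC$ of free pairs of $\cI$. The latter event is increasing in $\omega$
and independent of $\partial_\omega T_\cI$. Define
\[
Z(T)=\sum_\cI w(\cI)\pi(\cI).
\]
Then $Z(\emptyset)=1$, and the empty diagram gives $Z(T)\ge e^{-\theta U(T)}$.

\begin{lemma}\label{drift}
On $\mathcal G$, for $T\ne\emptyset$,
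\[
\cL Z(T)\le-2\gamma\sum_\cI U(T_\cI)w(\cI)\pi(\cI)
+2^{-|T|}\sum_{\cJ}w(\cJ)\,Z(T\setminus[\cJ]),
\]
where $\cJ$ runs over all families, possibly empty, of disjoint pairs contained
in $T$.
\end{lemma}

\begin{proof}
\emph{Step 1: one transition.} Let $\omega'$ be independent of $\omega$ and
built in the same way from the weights $|\Delta J|$. The new value of
$\alpha(\cI)$ is at most its value for $\omega\cup\omega'$. Since
$e^{-\theta\Delta U+\theta W}\le e^{12\theta}\le2$, the new value of $\pi(\cI)$
is at most
\[
e^{-\theta\Delta U(T_\cI)}\pi(\cI)
+2\,\Prob(\cI\text{ is tight in }\omega\cup\omega'\text{ but not in }\omega).
\]
On the last event, remove from $\cI$ a maximal family $\cC$ of free pairs whose
union is clear in $\omega$. Then $\cC\ne\emptyset$, and the remaining diagram
$\cI'$ is tight in $\omega$. In $\omega\cup\omega'$ the cut $T_\cI$ is clear
and $\cC$ is minimal over $T_{\cI'}$. In particular $T_{\cI'}$ is not clear in
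$\omega'$, which has probability at most $\theta W(T_{\cI'})$. Given $\cI'$,
Lemma \ref{explore} with $s=0$ bounds the total weight of the possible $\cC$ by
$2\varepsilon$. Therefore
\[
\cL Z(T)\le\sum_\cI w(\cI)\pi(\cI)\,
{\sum}^*\big(e^{-\theta\Delta U(T_\cI)}-1+4\varepsilon\theta W(T_\cI)\big).
\]
Write $U=U(T_\cI)$. By (H2) the inner sum is at most
\[
-\theta\cL U+180\theta^2U+4\varepsilon\theta\Gamma U=-\theta\cL U+2\gamma U .
\]
This is at most $-2\gamma U$ if $\cL U\ge\delta U$, and at most $U-2\gamma U$
in any case. By (H3) it remains to prove
\begin{equation}\label{red}
\sum_{\cI:\ T_\cI\text{ reducible}}U(T_\cI)w(\cI)\pi(\cI)
\le2^{-|T|}\sum_\cJ w(\cJ)\,Z(T\setminus[\cJ]).
\end{equation}

\emph{Step 2: reducing a diagram.} For each $\cI$ in (\ref{red}) fix a set $X$
as in (H3), and put $R=T_\cI\sd\tau(X)$. Let $\cX$ pair the two ends of each
maximal arc of $X$. By (\ref{w1}), $w(\cX)\ge e^{-\theta\Lambda|X|}$.

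Regard pairs as links between positions. Then $\cI$ and $\cX$ together form
alternating paths and cycles. Let $\cM$ consist of the pairs of ends of these
paths, so that $R=T\sd[\cM]$. Let $\cJ$ consist of the pairs of $\cM$ contained
in $T$. Then $\cM\setminus\cJ$ is a diagram for $T\setminus[\cJ]$ which
transforms this cut into $R$.

By (H1), $|T|\le U/\Lambda$ and $|\cM|\le|T|+|R|\le2U/\Lambda$. As $\Lambda$ is
large, $Ue^{-\theta\delta U/2}\le8^{-3U/\Lambda}$. Reducibility now gives
\begin{equation}\label{one}
Uw(\cI)\pi(\cI)\le8^{-|T|-|\cM|}\,w(\cI)w(\cX)\,
\alpha(\cI)e^{-\theta\delta U/2}\;\Prob(R\text{ is clear in }\tilde\omega),
\end{equation}
where $\tilde\omega$ is an independent copy of $\omega$. If $R$ is clear in
$\tilde\omega$, remove from $\cM\setminus\cJ$ a maximal family of free pairs
with clear union. This leaves a diagram $\cI'$ for $T\setminus[\cJ]$ which is
tight in $\tilde\omega$.

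\emph{Step 3: counting.} Fix $\tilde\omega$, $\cJ$ and $\cI'$. We sum
$w(\cI)w(\cX)\alpha(\cI)e^{-\theta\delta U/2}$ over the diagrams $\cI$ which
lead to them. Such a diagram is determined by the following three pieces of
data. Pairs of $\cX$ which do not occur in them can be omitted, since their
weights are at most one.

(i) For each $I\in\cJ\cup\cI'$, the alternating path which produced it,
together with the type of its first link. By (\ref{w2}) these have total weight
at most $2\sum_{n\ge0}(16\varepsilon)^nw(I)\le3w(I)$.

(ii) The other anchored pairs of $\cI$. By (\ref{w1}) they contribute a factor
of at most $(1+\varepsilon)^{|T|}$.

(iii) The family $\cC$ of the other free pairs of $\cI$. The cut
$R_0=T_{\cI\setminus\cC}$ is fixed by (i) and (ii). Take $s=1-\delta/2$. From
$s+(1-s)e^{-x}\ge e^{-(1-s)x}$ we get
$\E s^{|\partial_\omega T_\cI|}\ge e^{-\theta\delta U/2}$. The event defining
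$\alpha(\cI)$ is independent of $\partial_\omega T_\cI$ and implies that $\cC$
is minimal over $R_0$. Hence
\[
\alpha(\cI)e^{-\theta\delta U/2}\le
\E\big[s^{|\partial_\omega(R_0\sd[\cC])|};\ \cC\text{ is minimal over }R_0\big].
\]
By Lemma \ref{explore} the weighted sum over $\cC$, including $\cC=\emptyset$,
is at most $2$.

The total is at most
$2(1+\varepsilon)^{|T|}3^{|\cJ|+|\cI'|}w(\cJ)w(\cI')$. Insert this into
(\ref{one}), using $|\cM|\ge|\cJ|+|\cI'|$. Summing over $\cJ$ and $\cI'$ and
averaging over $\tilde\omega$ proves (\ref{red}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $a(r)=r!/(2N)^r$, so that $\binom Nra(r)\le2^{-r}$ and
$a(r)\ge e^{-\psi(r)}$ for $r\geq1$. For $x\ge1$ put
\[
\phi_x(T)=\min(h\|T\|/2,\,x),\qquad
Y_x=\sum_{T\ne\emptyset}a(|T|)\,e^{\phi_x(T)}Z(T).
\]
Let $Y_x^U$ be the same sum with the term of each diagram $\cI$ multiplied by
$U(T_\cI)$. By (H1), $\gamma Y_x^U\ge2\gamma\Lambda Y_x\ge2Y_x$.

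We sum Lemma \ref{drift} over $T$. Let $T'=T\setminus[\cJ]$, $j=|\cJ|$ and
$r=|T|=|T'|+2j$. Then
\[
e^{\phi_x(T)}w(\cJ)\le e^{\phi_x(T')}w_0(\cJ),\qquad a(r)\le(r/N)^ja(|T'|).
\]
All families of $j$ pairs have total $w_0$-weight at most
$(\varepsilon N)^j/j!$. So the coefficient of $a(|T'|)e^{\phi_x(T')}Z(T')$ is
at most
\[
\sum_j2^{-r}\frac{(\varepsilon r)^j}{j!}\le\sum_j(e^\varepsilon/2)^{2j}\le2 .
\]
Including the term $T'=\emptyset$, we obtain
\begin{equation}\label{LY}
\cL Y_x\le-2\gamma Y^U_x+2(Y_x+1)\le-\gamma Y_x^U+2 .
\end{equation}

Suppose that $Y_x\le N$. Since $Z(R)\ge e^{-\theta U(R)}$, every
$R\ne\emptyset$ satisfies
\begin{equation}\label{small}
\phi_x(R)\le U(R)+2\psi(|R|)\le5\,U(R)\log N .
\end{equation}
We let $x$ grow in time according to $x_0=1$ and
$\dot x=\gamma x/(20\log N)$. Only the terms with $h\|T\|>2x$ contribute to the
right derivative $\partial_xY_x$. There are two kinds.

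If $h\|T_\cI\|\ge x/2$, then (\ref{small}) gives $\dot x\le\gamma U(T_\cI)$.
These terms contribute at most $\gamma Y_x^U$ to $\dot x\,\partial_xY_x$.

Otherwise $w(\cI)\le w_0(\cI)e^{-3x/2}$ by the triangle inequality. Choosing
first the anchored and then the free pairs, Lemma \ref{explore} with $s=0$
shows that
\[
\sum_{T\neq\emptyset}a(|T|)\sum_\cI w_0(\cI)\pi(\cI)
\le(1+2\varepsilon)\sum_{r\ge2}\Big(\frac{1+\varepsilon}2\Big)^r\le1 .
\]
So these terms contribute at most $\dot x\,e^{-x/2}\le1$.

By (\ref{LY}), the process $Y_{x_t}(G_t)-3t$ is a supermartingale until $Y$
exceeds $N$ or $G_t$ leaves $\mathcal G$. The last display also gives
$Y_1\le e$ in every state. Take $t_*=40\gamma^{-1}\log^2N$. The probability
that $Y$ exceeds $N$ by this time, while the process stays in $\mathcal G$, is
at most $(e+3t_*)/N$. Finally $x_{t_*}=N^2\ge h\|R\|/2$ for all $R$, so the
first inequality in (\ref{small}) is the assertion.
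\end{proof}

\subsection{Checking the criterion}

In each of the cases (I) and (II) we choose $J$ so that
$U(\tau(S))\le5b(S)$ and (H1)--(H3) hold with $\Lambda=cK$. Proposition
\ref{crit}, applied on $[t-t_*,t]$, then gives (\ref{cut}) and completes the
proof of Theorem \ref{main}. Both cases use the threshold rounding from the
proof of Cheeger's inequality. The underlying principle, that longer walks
cross the best cuts more often, appears in \cite{KL,GHSW}. Throughout,
$T=\tau(S)$, $f=1_S$, $b=b(S)$ and $U=U(T)$.

\subsubsection*{Case (I): bounded mean degree}

Here $\mu\le2.001$. Take
\[
J_{uv}=3A_{uv}+\sum_y\frac{A_{uy}A_{yv}}{d_y},\qquad
\delta=10^{-8},\qquad\Lambda=\delta K,\qquad\Gamma=30 .
\]
Let $y$ have $c_y$ edges which cross the cut and $o_y$ other edges. Put $p=Pf$
and $q_y=c_y/d_y=|f_y-p_y|$, so that $\sum d_yq_y=2b$. Then
\[
U=3b+H,\qquad H=\sum_y\frac{c_yo_y}{d_y}=\langle f,(1-P^2)f\rangle\le2b .
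\]
Thus $3b\le U\le5b$, which gives (H1).

If the row $A_{y\cdot}$ changes between $\xi$, of sum $d$, and $\xi+e_z$, then
the $y$-th term of $J$ changes off the diagonal by
\[
\pm\Big(\frac{\xi e_z^{\mathsf T}+e_z\xi^{\mathsf T}}{d+1}
-\frac{\xi\xi^{\mathsf T}}{d(d+1)}\Big).
\]
Hence creating or deleting an edge $xz$ changes $J$ by at most
$3+\frac32+\frac32$ in total, and
$W(T)\le5\cdot1_{\{xz\text{ crosses}\}}+2q_x+2q_z$. Crossing edges change at
rate at most $2H+\mu b\le7b$, and edges at $y$ change at rate at most $5d_y$.
So $\sum^*|\Delta U|\le\sum^*W\le55b\le30U$, which is (H2).

We turn to (H3). Put $q'=|f-P^2f|$. The vertex $y$ gains a crossing edge at
rate $2d_yq'_y$, which increases $c_yo_y/d_y$ by $(1-q_y)^2d_y/(d_y+1)$. It
gains another edge at rate $2d_y(1-q'_y)$, with increase $q_y^2d_y/(d_y+1)$.
Deletions decrease $c_yo_y/d_y$ at rate at most $\mu c_yo_y/(d_y-1)$. Since
$f-Pf$ and $f-P^2f$ have the same sign,
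\[
\sum_yd_y\big[q'_y(1-q_y)^2+(1-q'_y)q_y^2\big]
=\langle f,(1+P^2-2P^3)f\rangle=H+2\cE(p).
\]
We also have $\cL b\ge2H-\mu b$, $\cE(p)\le b$ and $d_y\ge2K$. With
$F=3(H-b)+\cE(p)$ this yields
\begin{equation}\label{LU}
\cL U\ge2F+2\cE(p)-(\mu-2)U-O(b/K),
\end{equation}
with an absolute implied constant. Assume that $T$ is not reducible. We test
this assumption with two random sets $X$.

First, put each $y$ into $X$ independently with probability $sq_y$, where
$s=10^{-4}$. Then $\E|X|\le sb/K$, and $1_{S\sd X}$ has mean $f-s(1-P)f$. We
have $U=\langle f,Qf\rangle$ for the nonnegative operator $Q=4-3P-P^2$. Its
diagonal entries are at most $4$, and $\langle f,(1-P)Qf\rangle=4b-F$. Adding
the contributions of the mean and the variances,
\[
\E\,U(T\sd\tau(X))\le U-2s(4b-F)+4s^2U+8sb=U+2sF+4s^2U .
\]
As $T$ is not reducible and $\delta=s^2$, we get $2sF\ge-5s^2U-s^3b$. Hence
$F\ge-13sb$.

Second, let $S\sd X=\{p>u\}$ with $u$ uniform in $(\frac14,\frac34)$. Then $X$
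lies in the set $\{q\ge\frac14\}$, whose volume is at most $8b$. So
$|X|\le4b/K$. Only the at most $9b$ edges which touch this set or cross $T$ can
cross the new cut. An edge $xz$ does so with probability at most $2|p_x-p_z|$.
By Cauchy--Schwarz, $\E\,b(S\sd X)\le6\sqrt{b\,\cE(p)}$. As $T$ is not
reducible,
\[
30\sqrt{b\,\cE(p)}+4\delta b\ge3(1-\delta)b,\qquad\text{so}\qquad\cE(p)\ge b/101 .
\]

Now (\ref{LU}) gives
$\cL U\ge(\frac2{101}-0.0026-0.005-O(1/K))\,b\ge\delta U$ for $K\ge K_0$. This
proves (H3) in every state.

\subsubsection*{Case (II): all $\rho>1$}

Here $\mu<4$. Take
\[
\delta=2^{-14}(4-\mu),\qquad\kappa=\delta K,\qquad\Lambda=\kappa/32,\qquad
J_{uv}=\kappa\Pi_{uv},
\]
where $\Pi=\kappa(L+\kappa)^{-1}$ is a symmetric stochastic matrix. The
function $g=\Pi f$ takes values in $[0,1]$ and solves $Lg=\kappa(f-g)$. We have
\begin{equation}\label{var}
U=\frac\kappa2\sum_y|f_y-g_y|
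=\min_{g'}\Big(\cE(g')+\kappa\sum_y(f_y-g'_y)^2\Big),
\end{equation}
and the minimum is attained at $g$. Thus $\cE(g)\le U\le b$. Share each vertex
term in (\ref{var}) equally between its two adjacent positions. Together with
its base edges, each position in $T$ then contributes at least
$(1/K+4/\kappa)^{-1}\ge\kappa/5$. This gives (H1).

Loops do not affect $J$. For an edge $xz$ put $\beta=e_x-e_z$, $\xi=\Pi\beta$
and $r=\beta^{\mathsf T}(L+\kappa)^{-1}\beta\le2/\kappa\le\frac12$. By the
Sherman--Morrison formula, creating or deleting this edge gives
\[
\Delta J_{uv}=\mp\frac{\xi_u\xi_v}{1\pm r},\qquad
\Delta U=\pm\frac{(g_x-g_z)^2}{1\pm r}.
\]
So $J$ changes by at most $4$ in total, and $\sum^*|\Delta U|\le12U$ by
(\ref{energy}). Moreover
\[
W(T)\le2(g_x+g_z)(2-g_x-g_z)\le4|f_x-g_x|+4|f_z-g_z|+2(g_x-g_z)^2 .
\]
If all degrees are at most $D$, it follows that
$\sum^*W\le(16+48D/\kappa)U$. Let $\mathcal G$ be the set of these states, with
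$D=C(K+\log N)$. By Lemma \ref{volume} the process stays in $\mathcal G$ during
$[t-t_*,t]$ with probability at least $1-1/N$. On $\mathcal G$, (H2) holds with
$\Gamma=C\log N$. The requirement $\Lambda\ge C_\delta\log\Gamma$ is then
assumption (II).

For (H3), the formula for $\Delta U$ together with (\ref{energy}) and
$d_y\ge2K$ gives
\[
\cL U\ge\Big(4-\mu-\frac{24}\kappa\Big)\cE(g)-\frac{\kappa^2}K\sum_y(f_y-g_y)^2
\ge\frac{4-\mu}2\,\cE(g)-\delta U .
\]
If $\cE(g)\ge2^{-12}U$, this is at least $\delta U$.

Otherwise let $S\sd X=\{g>u\}$ with $u$ uniform in $(\frac14,\frac34)$. On $X$
we have $|f-g|\ge\frac14$, so $\Lambda|X|\le U/4$ by (\ref{var}). Let $g'$ be
the function $32(g-u)+\frac12$ truncated to $[0,1]$. Then
$\cE(g')\le2^{10}\cE(g)\le U/4$. At a given vertex $g'$ differs from
$1_{S\sd X}$ with probability at most $\frac1{16}$, and by at most $\frac12$.
This can happen only where $|f-g|\ge\frac18$, that is at no more than
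$16U/\kappa$ vertices. Using $g'$ in (\ref{var}) for the new cut gives
$\E\,U(T\sd\tau(X))\le U/2$. Hence $T$ is reducible. This proves (H3), and with
it Theorem \ref{main}. \qed

\subsection{The tail of the degree distribution}

The data of \cite{BRK} did not decide whether the degrees follow a power law.
In our model the distribution can be computed.

\begin{theorem}\label{degree}
Let $\rho_t=\rho(1-e^{-2t/\rho})$. For all $N$, $K$, $t$ and every vertex $x$,
\[
\Prob(d_x=2K+j)=\binom{j+2K-1}{j}\frac{\rho_t^{\,j}}{(1+\rho_t)^{j+2K}},
\qquad j\ge0 .
\]
\end{theorem}

\begin{proof}
Whatever the rest of the graph is, $j=d_x-2K$ increases by one at rate
$2(j+2K)$ and decreases by one at rate $\mu j$. This is the linear birth and
death process with immigration \cite{Ke}. Its generating function solves
$\partial_t\Phi=(z-1)[(2z-\mu)\partial_z\Phi+4K\Phi]$ with initial value $1$.
The solution is $\Phi=(1+\rho_t(1-z))^{-2K}$.
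\end{proof}

In the stationary graph the variance of the FF-degree is $1+\rho$ times its
mean. The tail is of order $j^{2K-1}(\rho/(1+\rho))^j$. It is much heavier than
the Poisson tail of a circle with independent shortcuts, but it is not a power
law. These degrees count multiplicities, so they are an upper bound for the
number of distinct neighbors.

\subsection{Clustering}

We measure clustering in the simple graph obtained by erasing loops and merging
parallel edges. It is zero at time $0$.

\begin{theorem}\label{cluster}
For all $\rho$, $K$ and $t\ge1$, the mean local clustering coefficient of $G_t$
is at least $c/K^2$ with probability at least $1-Ce^{-cN}$.
\end{theorem}

\begin{proof}
Let $B$ be the set of $y$ for which $y-1$ and $y+1$ are adjacent, and let
$n=|B|$. By Lemma \ref{volume}, with probability at least $1-Ce^{-cN}$ we have
$\vol(V)\le CKN$ throughout $[t-1,t]$. Under this bound $n$ increases at rate
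at least
\[
\sum_{y\notin B}\frac{2K^2}{d_y}\ge\frac{2K^2(N-n)^2}{\vol(V)}\ge\frac{c(N-n)^2}N,
\]
and it decreases at rate at most $\mu n$. Distinguishing $n\le c_1N$ from
$n>c_1N$, for a small $c_1>0$, we get
$\cL e^{-n}\le-cNe^{-n}+CNe^{-c_1N}$. Integrate over $[t-1,t]$, killing the
process when the volume bound fails. Markov's inequality then gives $n\ge cN$
at time $t$ with the stated probability.

Each $y\in B$ lies in a triangle, so its clustering coefficient is at least
$2/d_y^2$. By H\"older's inequality,
$\sum_{y\in B}d_y^{-2}\ge n^3/\vol(V)^2\ge cN/K^2$.
\end{proof}

\subsection{The torus as base edge system}

The proof of Theorem \ref{main}(b) uses only two properties of the base edges.
They contain a Hamilton cycle with multiplicity $K$, and their degrees are
$O(K)$. It therefore applies to a square torus of side at least five with
$K$-fold edges. Theorem \ref{degree} holds there with $4K$ in place of $2K$.
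Theorem \ref{cluster} holds as well, using the two horizontal neighbors of $y$.
We do not claim an analogue of the distance bound in Theorem \ref{main}(a).

On the torus with $K=1$, the value $\rho=1$ means two FF-edges per vertex. This
is consistent with Table 3 of \cite{BRK}. There the ratio of the diameter to
$\log N$ grows with $N$ at $1.5$ FF-edges per vertex, and does not grow at
$2.8$.

\section{Summary and outlook}

We have proved that introductions between friends, balanced by the decay of
edges, turn a circle into a small world of bounded mean degree. Typical
distances become $O(\log N)$, the clustering coefficient stays positive, and
the degrees are negative binomial. With fewer FF-edges than base edges the
distances remain of order $N$. The threshold $\rho=1$ has a simple meaning: an
edge across a thin cut produces new crossing edges at rate four and decays at
rate $\mu$.

Three questions remain open. First, for fixed $K$ we only locate the transition
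between $\rho=1$ and $\rho=2000$, a constant we have not optimized. Second, for
fixed $K$ our bound on the largest distance is $O(\log^2N)$, whereas the
simulations in \cite{BRK} suggest $O(\log N)$. Third, the original algorithm,
with $K=1$, no parallel edges and a strictly conserved number of edges, is not
covered. Proposition \ref{crit} uses neither reversibility nor the particular
rates (\ref{rate}). An application to that algorithm would however require
control of its degrees and a substitute for (H1).

\end{document}
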